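\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\Res}{Res}
\newcommand{\GC}{\Gamma^{\C}}
\newcommand{\Gc}[2]{{}_{#1}G^{\C}_{#2}}
\newcommand{\hyp}[2]{{}_{#1}F_{#2}}
\newcommand{\args}[3]{\left[\genfrac{}{}{0pt}{}{#1}{#2};#3\right]}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\title{Barnes--Ismagilov Integrals and the Ratio Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
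\maketitle

\begin{abstract}
Neretin expanded the Barnes--Ismagilov integrals $\Gc pq$ in products of
holomorphic and antiholomorphic series $\hyp p{q-1}$. His proof rests on the
Slater--Marichev theorem about conditionally convergent Mellin--Barnes
integrals. We give a short self-contained proof that avoids this theorem.
The integrand satisfies two difference equations of first order. They bound it
by a geometric progression along a rectangular contour, and they generate both
series from a single residue.
\end{abstract}

\section{The statements}

\subsection{Introduction}

The classical model for our subject is the Barnes integral
\[
\hyp21\args{a,b}{c}{z}=\frac{\Gamma(c)}{\Gamma(a)\Gamma(b)}\cdot
\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}
\frac{\Gamma(\sigma)\Gamma(a-\sigma)\Gamma(b-\sigma)}{\Gamma(c-\sigma)}
(-z)^{-\sigma}\dd\sigma ,
\]
where $|\arg(-z)|<\pi$ and the contour separates the poles of $\Gamma(\sigma)$
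from those of $\Gamma(a-\sigma)\Gamma(b-\sigma)$. To get the Gauss series from
it, one closes the contour by large semicircles passing between the poles. The
integrand is estimated on them by the Stirling and reflection formulas, see
\cite[Section~14.5]{WW}.

Over the field $\C$, the powers $z^{-\sigma}$ become characters of $\C^\times$,
the line of integration becomes $\Z\times\R$, and the answer becomes bilinear in
hypergeometric series. Such integrals and such bilinear expressions occur in
works of Ismagilov \cite{Ism}, Qi \cite{Qi}, Derkachov and Manashov \cite{DM},
and Duhr and Porkert \cite{DP} (see Section~\ref{ss:links} for details). The
general expansion, Theorem~\ref{th:main} below, is the main result of Neretin
\cite{Ner}.

Here the integrand has only a power decay, which can be arbitrarily slow, and
the analytic difficulty is to justify the closing of the contour. In \cite{Ner}
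this step is quoted from Marichev \cite[Theorem~18]{Mar}. We show that it follows
from the ratio test, and that the same ratios give the residues. Apart from the
residue theorem and the elementary properties of $\Gamma$, we use only the
asymptotics of $|\Gamma|$ in a vertical strip.

Section~\ref{s:proofs} contains the whole proof. An example and a comparison
with earlier work are given in Section~\ref{s:add}.

\subsection{Notation}

We keep the notation of \cite{Ner}. Thus $\Z_+=\{0,1,2,\dots\}$, $\Z_-=-\Z_+$,
$(c)_m=c(c+1)\cdots(c+m-1)$, and
\[
\hyp p{q-1}\args{c_1,\dots,c_p}{d_1,\dots,d_{q-1}}{z}
=\sum_{m=0}^\infty\frac{(c_1)_m\cdots(c_p)_m}{m!\,(d_1)_m\cdots(d_{q-1})_m}\,z^m .
\]
Lists are written in parentheses, and the subscript $\setminus j$ deletes the
$j$-th entry. A prime never denotes a derivative.

Let $\Lambda_\C$ consist of the pairs $c|c'$ of complex numbers with
$c-c'\in\Z$. For $z\in\C^\times$ put
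\[
z^{c|c'}:=z^c\,\ov z^{\,c'}=(z/|z|)^{c-c'}|z|^{c+c'}.
\]
The set $\Lambda_\C$ is a disjoint union of complex lines, on each of which
$c-c'$ is constant. Poles and limits are always taken along these lines.

\subsection{The function $\GC$}\label{ss:gamma}

The gamma function of the complex field (see \cite{GGR}; we use the normalization
of \cite{Ner}) is
\[
\GC(c|c'):=\frac{\Gamma(c)}{\Gamma(1-c')},\qquad c|c'\in\Lambda_\C .
\]
We need three of its properties. First, $\Gamma(c+1)=c\,\Gamma(c)$ gives
\begin{equation}\label{eq:shift}
\GC(c+1|c')=c\,\GC(c|c'),\qquad \GC(c|c'+1)=-c'\,\GC(c|c').
\end{equation}
Second, a pole of $\Gamma(c)$ is cancelled by the denominator if $c'\ge1$. So
$\GC$ has poles only at the points with $c,c'\in\Z_-$. Also
$u\,\GC(u|u)\to1$ as $u\to0$.

Third, $|\Gamma(x+\ii y)|\sim\sqrt{2\pi}\,|y|^{x-1/2}e^{-\pi|y|/2}$ as
$y\to\pm\infty$, uniformly for bounded $x$, see \cite[(5.11.9)]{DLMF}. Since
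$\Im c=\Im c'$, the exponentials cancel in $\GC$, and
\begin{equation}\label{eq:stirling}
|\GC(c|c')|\sim|\Im c|^{\Re(c+c')-1}\qquad\text{as }|\Im c|\to\infty,
\end{equation}
uniformly for bounded $\Re c$, $\Re c'$.

\subsection{The Barnes--Ismagilov integrals}

Take $a_1|a_1',\dots,a_q|a_q'$ and $b_1|b_1',\dots,b_p|b_p'$ in $\Lambda_\C$
such that
\begin{gather}
\Re(a_\alpha+a'_\alpha)>0,\qquad \Re(b_\beta+b'_\beta)>0
\qquad\text{for all }\alpha,\beta, \label{eq:c1}\\
\upsilon:=\sum_\alpha\Re(a_\alpha+a'_\alpha)+\sum_\beta\Re(b_\beta+b'_\beta)<p+q.
\label{eq:c2}
\end{gather}
For fixed $z\in\C^\times$ consider the function
\[
F(s|s'):=z^{-s|-s'}\prod_{\alpha=1}^q\GC(a_\alpha+s|a'_\alpha+s')
\prod_{\beta=1}^p\GC(b_\beta-s|b'_\beta-s')
\]
on $\Lambda_\C$. In the coordinates $k=s-s'$, $\sigma=s+s'$ we write it as
$f_k(\sigma):=F\big(\tfrac{k+\sigma}2\big|\tfrac{-k+\sigma}2\big)$.
The \emph{Barnes--Ismagilov integral} is
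\begin{equation}\label{eq:def}
\Gc pq(z)=\Gc pq\args{(a|a')}{(b|b')}{z}
:=\sum_{k\in\Z}\frac1{2\pi\ii}\int_{\ii\R}f_k(\sigma)\dd\sigma .
\end{equation}
The integrals are improper, and their two limits tend to $\pm\ii\infty$
independently.

\subsection{The expansion theorem}

Put
\begin{equation}\label{eq:Sigma}
\Sigma_+^\C(z):=\sum_{j=1}^q A_j\cdot
\hyp p{q-1}\args{(b_\beta+a_j)}{(1-a_\alpha+a_j)_{\setminus j}}{(-1)^qz}
\hyp p{q-1}\args{(b'_\beta+a'_j)}{(1-a'_\alpha+a'_j)_{\setminus j}}{(-1)^p\ov z},
\end{equation}
where
\begin{equation}\label{eq:A}
A_j:=2z^{a_j|a_j'}\prod_{\beta}\GC(b_\beta+a_j|b'_\beta+a'_j)
\prod_{\alpha\ne j}\GC(a_\alpha-a_j|a'_\alpha-a'_j).
\end{equation}
We call the list $(a|a')$ \emph{resonant} if $a_\alpha-a_j\in\Z$ for some
$\alpha\ne j$. In this case some terms of \eqref{eq:Sigma} are undefined, and
$\Sigma_+^\C$ means the limit from nonresonant parameters. The existence of this
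limit is a part of the theorem. The expression $\Sigma_-^\C(z)$ is obtained from
$\Sigma_+^\C(z)$ by interchanging $(a|a')$ with $(b|b')$, $q$ with $p$, and $z$
with $z^{-1}$.

\begin{Theorem}[Neretin {\cite[Section~1.5]{Ner}}]\label{th:main}
Assume \eqref{eq:c1} and \eqref{eq:c2}, and let $z\in\C^\times$.
\begin{enumerate}
\item[$(a)$] If $q>p$, then $\Gc pq(z)=\Sigma_+^\C(z)$. If $q<p$, then
$\Gc pq(z)=\Sigma_-^\C(z)$.
\item[$(b)$] If $q=p$, then $\Gc pq(z)=\Sigma_+^\C(z)$ for $|z|<1$, and
$\Gc pq(z)=\Sigma_-^\C(z)$ for $|z|>1$.
\end{enumerate}
In all these cases the integrals in \eqref{eq:def} converge, and the series over
$k$ converges absolutely.
\end{Theorem}

The proof gives slightly more.

\begin{Proposition}\label{pr:boundary}
For $p\ne q$ the theorem remains true when $\upsilon=p+q$.
\end{Proposition}

\section{Proofs}\label{s:proofs}

\subsection{Two difference equations}

The substitution $(k,\sigma)\mapsto(-k,-\sigma)$ in \eqref{eq:def} interchanges
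the two lists of parameters and replaces $z$ by $z^{-1}$. So it suffices to prove
that $\Gc pq=\Sigma_+^\C$ when
\begin{equation}\label{eq:case}
q>p,\qquad\text{or}\qquad q=p\ \text{ and }\ |z|<1 .
\end{equation}
By \eqref{eq:shift}, we have $F(s-1|s')=r(s)F(s|s')$ and
$F(s|s'-1)=r'(s')F(s|s')$, where
\[
r(s):=(-1)^qz\,\frac{\prod_\beta(b_\beta-s)}{\prod_\alpha(1-a_\alpha-s)},\qquad
r'(s'):=(-1)^p\,\ov z\,\frac{\prod_\beta(b'_\beta-s')}{\prod_\alpha(1-a'_\alpha-s')} .
\]
Hence, for $m,m'\in\Z_+$,
\begin{equation}\label{eq:rec}
F(s-m|s'-m')=F(s|s')\prod_{l=0}^{m-1}r(s-l)\prod_{l=0}^{m'-1}r'(s'-l).
\end{equation}
The assumption \eqref{eq:case} says exactly that $|r(\infty)|=|r'(\infty)|<1$.
We fix $\theta$ with $|r(\infty)|<\theta<1$.

By Section~\ref{ss:gamma}, all poles of $F$ are among the points
\begin{equation}\label{eq:poles}
(-a_j-m)\big|(-a_j'-m'),\qquad (b_\beta+m)\big|(b'_\beta+m'),\qquad m,m'\in\Z_+ .
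\end{equation}
By \eqref{eq:c1}, we have $\Re\sigma<0$ at the points of the first kind and
$\Re\sigma>0$ at the points of the second kind. Let $\Omega$ be the set of points
of the first kind. Put
\[
\Res_{s|s'}F:=\res_{\sigma=s+s'}f_{s-s'}(\sigma)=2\res_{u=0}F(s+u|s'+u),
\qquad S:=\sum_{P\in\Omega}\Res_PF .
\]
We shall show that $\Gc pq=S$ and that $S=\Sigma_+^\C$.

\subsection{The ratio test for a contour integral}

\begin{Lemma}\label{l:ratio}
Let $f$ be meromorphic on $\C$ with no poles on $\ii\R$, and let its residues in
the half-plane $\Re\sigma<0$ form an absolutely convergent series with sum
$\rho$. Suppose that for some $R>0$ and $0<\theta<1$:
\begin{enumerate}
\item[$(i)$] all poles of $f$ lie in the strip $|\Im\sigma|<R$;
\item[$(ii)$] $|f(\sigma-2)|\le\theta|f(\sigma)|$ for $|\sigma|\ge R$;
\item[$(iii)$] $\mu(y):=\int_{-2}^0|f(x+\ii y)|\dd x\to0$ as $y\to\pm\infty$.
\end{enumerate}
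Then $\int_{\ii\R}f(\sigma)\dd\sigma$ converges and equals $2\pi\ii\rho$.
\end{Lemma}

\begin{proof}
Choose $c\ge R$ such that the line $\Re\sigma=-c$ contains no poles. For
$T,T'\ge R$ apply the residue theorem to the rectangle
\[
-c-2n\le\Re\sigma\le0,\qquad -T'\le\Im\sigma\le T .
\]
Iterating $(ii)$, we get $|f(\sigma-2l)|\le\theta^l|f(\sigma)|$ whenever
$\Re\sigma\le0$ and $|\sigma|\ge R$. So the left side of the rectangle contains
no poles and contributes at most $\theta^n\int_{-T'}^T|f(-c+\ii y)|\dd y$.
Cutting the upper side into pieces of length $2$, we see that it contributes at
most $\mu(T)(1+\theta+\theta^2+\cdots)$. The lower side is estimated in the same
way. Letting $n\to\infty$, we obtain
\[
\left|\int_{-\ii T'}^{\ii T}f(\sigma)\dd\sigma-2\pi\ii\rho\right|
\le\frac{\mu(T)+\mu(-T')}{1-\theta}.
\]
By $(iii)$, the bound tends to $0$ as $T,T'\to\infty$.
\end{proof}

\begin{Corollary}\label{cor:GS}
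If the series $S$ converges absolutely, then the integrals in \eqref{eq:def}
converge, the series over $k$ converges absolutely, and $\Gc pq(z)=S$.
\end{Corollary}

\begin{proof}
Fix $k$ and apply the lemma to $f_k$. Condition $(i)$ holds for large $R$ by
\eqref{eq:poles}. By \eqref{eq:rec},
\[
f_k(\sigma-2)=r\big(\tfrac{k+\sigma}2\big)\,r'\big(\tfrac{-k+\sigma}2\big)f_k(\sigma),
\]
so $(ii)$ holds for large $R$. By \eqref{eq:stirling}, for $-2\le x\le0$ and
large $|y|$ we have
\begin{equation}\label{eq:decay}
|f_k(x+\ii y)|\le C_k\,|y|^{\upsilon-p-q+(q-p)x}\le C_k\,|y|^{\upsilon-p-q},
\end{equation}
so $(iii)$ follows from \eqref{eq:c2}. Thus the $k$-th term of \eqref{eq:def} is
the part of the series $S$ with $s-s'=k$. The terms of an absolutely convergent
series can be grouped arbitrarily.
\end{proof}

\subsection{The sum of residues}\label{ss:residues}

Let $(a|a')$ be nonresonant. Then each point $(-a_j-m)|(-a'_j-m')$ of $\Omega$
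determines $j$, $m$, $m'$. At the point $(-a_j)|(-a_j')$ only the $j$-th factor
$\GC$ in $F$ is singular, and $u\,\GC(u|u)\to1$. So the pole is at most simple,
and its residue is the number $A_j$ from \eqref{eq:A}.

The function $r$ is regular at the points $-a_j-l$, $l\in\Z_+$, and $r'$ is
regular at the points $-a'_j-l$. Taking residues in \eqref{eq:rec}, we get
\begin{equation}\label{eq:factor}
\Res_{(-a_j-m)|(-a_j'-m')}F=A_j\,t_{j,m}\,t'_{j,m'},
\end{equation}
where
\[
t_{j,m}:=\prod_{l=0}^{m-1}r(-a_j-l)
=\frac{\prod_\beta(b_\beta+a_j)_m}{m!\prod_{\alpha\ne j}(1-a_\alpha+a_j)_m}
\big((-1)^qz\big)^m
\]
and $t'_{j,m'}$ is the same product for $r'$ and $a_j'$. These are the general
terms of the two hypergeometric series in \eqref{eq:Sigma}. Both series converge
absolutely, because $|r(\infty)|=|r'(\infty)|<1$. Summing \eqref{eq:factor} over
$j$, $m$, $m'$, we see that $S$ converges absolutely and equals $\Sigma_+^\C(z)$.
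With Corollary~\ref{cor:GS}, this proves Theorem~\ref{th:main} for nonresonant
parameters.

\subsection{Resonant parameters}\label{ss:resonant}

It remains to show, for arbitrary parameters satisfying \eqref{eq:c1}, that $S$
converges absolutely and is continuous in the parameters. Then $\Gc pq=S$ by
Corollary~\ref{cor:GS}, and $S$ is the limit of the nonresonant values of
$\Sigma_+^\C$ by Section~\ref{ss:residues}.

Fix the parameters. Take $\varepsilon>0$ such that $2\varepsilon$ is less than
all $\Re(a_j+a'_j)$ and less than the moduli of all nonzero numbers
$a_\alpha-a_j+n$, $n\in\Z$. Then the discs $\{s+u|s'+u:|u|\le\varepsilon\}$ with
centers $s|s'\in\Omega$ are disjoint and lie in the domain $\Re\sigma<0$.

Keep these discs fixed, and let each parameter vary by at most $\varepsilon/2$ in
a compact neighborhood in which \eqref{eq:c1} holds. Mark the perturbed objects
by a tilde. The poles of $\widetilde F$ with $\Re\sigma<0$ stay within
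$\varepsilon/2$ of the centers, so
\begin{equation}\label{eq:circles}
\widetilde S=\sum_{s|s'\in\Omega}\frac1{\pi\ii}\oint_{|u|=\varepsilon}
\widetilde F(s+u|s'+u)\dd u .
\end{equation}
Each integrand is jointly continuous in $u$ and the parameters. For
$|u|=\varepsilon$, the linear factors in the denominators of
$\tilde r(-a_j-l+u)$ and $\tilde r'(-a'_j-l+u)$ have moduli at least
$\varepsilon/2$. As $l\to\infty$, the moduli of these two functions tend to
$|r(\infty)|<\theta$, uniformly in $u$ and the parameters. So \eqref{eq:rec}
bounds the integrand with center $(-a_j-m)|(-a'_j-m')$ by $C\theta^{m+m'}$ with a
uniform constant $C$. Therefore \eqref{eq:circles} converges absolutely and
uniformly, and its sum is continuous. For the unperturbed parameters its terms
are the residues $\Res_PF$. Theorem~\ref{th:main} is proved. \qed

\subsection{The boundary case}

Condition \eqref{eq:c2} was used only to check $(iii)$. If $q>p$ and
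$\upsilon=p+q$, then the first inequality in \eqref{eq:decay} gives
\[
\mu(y)\le C_k\int_{-2}^0|y|^{(q-p)x}\dd x\le\frac{C_k}{(q-p)\ln|y|}\to0 .
\]
This proves Proposition~\ref{pr:boundary}. \qed

\section{Additions}\label{s:add}

\subsection{A logarithmic case}

Formula \eqref{eq:rec} also computes the resonant values. Let $p=0$, $q=2$, and
let both parameters be equal to $a|a'$, where $0<\Re(a+a')\le1$. Then
\[
F(-a-m+u|-a'-m'+u)=z^{a|a'}|z|^{-2u}\,
\frac{\Gamma(1+u)^2}{u^2\,\Gamma(1-u)^2}\cdot
\frac{z^m}{(1-u)_m^2}\cdot\frac{\ov z^{\,m'}}{(1-u)_{m'}^2}.
\]
Summing the residues, we find
\[
\Gc02\args{a|a',\,a|a'}{\text{--}}{z}
=4z^{a|a'}\sum_{m,m'\ge0}\frac{z^m\,\ov z^{\,m'}}{(m!\,m'!)^2}
\big(\psi(m+1)+\psi(m'+1)-\ln|z|\big),
\]
where $\psi$ is the logarithmic derivative of $\Gamma$.

\subsection{References and links}\label{ss:links}

\textbf{(1).} Theorem~\ref{th:main} is due to Neretin \cite{Ner}, who traces the
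statement and the main argument to Ismagilov \cite[Lemma~2]{Ism}. We keep their
plan of taking residues for each $k$ and factoring the resulting double series.
This factorization is also the key step in Derkachov and Manashov \cite{DM}. The
removability of the resonant singularities is observed in
\cite[Section~2.6]{Ner}.

\medskip\noindent
\textbf{(2).} The proof in \cite[Sections~2.2--2.3]{Ner} identifies each term of
\eqref{eq:def} with a Meijer $G$-function and applies the Slater--Marichev
theorem (see \cite{Sla} and \cite[Theorem~18]{Mar}) in its conditionally
convergent case. It then evaluates the residue at each point of $\Omega$ and
separates the factors depending on $m$ and on $m'$.

In our proof the quoted theorem is replaced by the geometric progression in
Lemma~\ref{l:ratio}, which treats $q>p$ and $q=p$ together. No estimates on arcs
or between distant poles are needed, since the asymptotics of $\Gamma$ is used
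only for $-2\le\Re\sigma\le0$. One residue is computed for each $j$. The
factorization is then automatic, because $r$ depends only on $s$ and $r'$ only on
$s'$.

\medskip\noindent
\textbf{(3).} The tools are classical. The link between Mellin--Barnes integrals
and first-order difference equations with rational coefficients goes back to
Pincherle and Mellin, see Mainardi and Pagnini \cite{MP}. Loops with horizontal
ends are among the standard contours for the Meijer and Fox functions, see
\cite[Section~16.17]{DLMF} and Braaksma \cite{Bra}. For products of gamma
functions the conclusion of Lemma~\ref{l:ratio} belongs to this theory; the point
here is its derivation from the difference equation. The use of the shift $u$ in
the resonant case imitates the Frobenius method.

\medskip\noindent
\textbf{(4).} Related bilinear formulas are known in other settings. Qi
\cite{Qi} expands the Bessel kernels of $\mathrm{GL}_n(\C)$ in products of two
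series; up to normalization, this corresponds to $p=0$. Duhr and Porkert
\cite{DP} write single-valued versions of $\hyp{p+1}p$ as bilinear expressions by
means of intersection theory.

\end{document}
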